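\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathsf G}
\newcommand{\A}{\mathcal A}
\newcommand{\ON}{\mathcal O^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[A sharp entropy bound for the Stokes--Brinkman limit]{On a sharp entropy bound for the Stokes--Brinkman limit of random arrays of moving spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

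\begin{document}

\begin{abstract}
Let $U_N$ be the Stokes flow generated in $\R^3$ by $N$ translating spheres of radius $1/N$, and let $u$ solve the Stokes--Brinkman problem associated with a one-particle law $f$. We prove that, whatever the law of the configuration, the mean square of $\|U_N-u\|_{L^2_{\rm loc}}$ is at most $C(1+H)/N$, where $H$ is the entropy of this law relative to $f^{\otimes N}$. The same quantity bounds the mean distance from $U_N-u$ to an explicit affine function of the empirical measure. The result is sharp and requires no independence, symmetry or separation. For hard spheres it gives Gaussian tails at scale $N^{-1/2}$, a central limit theorem in $L^2_{\rm loc}$, and a bias of order at most $1/N$. We also improve all the exponents in the estimate of Carrapatoso and Hillairet, under weaker conditions on the law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

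In kinetic models of sprays, the particles act on the fluid through a friction term, the Brinkman force. One step in justifying these models is a homogenization problem: the state of the particles is frozen, and the flow around them is compared with the solution of an effective equation. The comparison succeeds for periodic arrays \cite{All} and for deterministic arrays subject to dilution conditions \cite{DGR,Hil,MH}. It cannot succeed for all arrays, because a cluster offers less drag than the same spheres taken apart. One is thus led to measure the set of configurations on which the approximation has a given accuracy. We do this here on the exponential scale, which is the scale required by relative entropy methods for particle systems \cite{JW}.

We work in the setting of Carrapatoso and Hillairet \cite{CH}. Let $N\ge1$, $a=1/N$, and let $\Omega_0\subset\R^3$ be bounded and open. A configuration consists of $N$ pairs $Z_i=(X_i,V_i)$ and belongs to
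\[
\ON=\bigl\{(Z_1,\dots,Z_N)\in(\Omega_0\times\R^3)^N:\ |X_i-X_l|>2a\ \text{ for }i\ne l\bigr\}.
\]
With $B_i=B(X_i,a)$, the flow $U_N\in\dot H^1(\R^3)$ is defined by
\begin{equation}\label{stokes}
-\Delta U_N+\nabla p_N=0,\quad \dv U_N=0\quad\text{outside }\bigcup_i\overline{B_i},\qquad U_N=V_i\quad\text{in }B_i .
\end{equation}
It depends continuously on the configuration \cite[Section 3]{CH}. Given a density $\rho$ and a flux $j$, the effective flow $u\in\dot H^1(\R^3)$ solves
\begin{equation}\label{SB}
-\Delta u+\nabla \bar p+6\pi\rho u=6\pi j,\qquad \dv u=0\qquad\text{in }\R^3 .
\end{equation}
We write $\rho^N=a\sum_i\delta_{X_i}$ and $j^N=a\sum_iV_i\delta_{X_i}$. We fix an arbitrary ball $K\supset\Omega_0+B(0,2)$, and $\|\cdot\|$ always denotes the norm of $L^2(K)$.

For symmetric laws with bounded marginals, five moments and a weighted two-particle bound, \cite[Theorem 1.1]{CH} states that
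\begin{equation}\label{CHbound}
\E\|U_N-u\|\lesssim \bigl(\E W_1(\rho^N,\rho)\bigr)^{1/57}+\bigl(\E\|j^N-j\|_{(C^{0,1}_b)^*}\bigr)^{1/3}+N^{-e_1},
\end{equation}
with an exponent $e_1<1/285$. The closest later work is that of H\"ofer and Jansen \cite{HJ}. They consider independent particles, with $\rho\in W^{1,\infty}$, $j\in H^1$ and second moments. They prove that $N^\gamma\|U_N-u\|\to0$ in probability for $\gamma<1/2$, identify the leading term of the error, and show that the fluctuations are Gaussian. Such fluctuations were known before for equations with a large massive term \cite{FOT,Rub}. In mean, the rate indicated in \cite{HJ} is $N^{-1/6}$. The bound $\E\|U_N-u\|^2\lesssim1/N$ and the case of correlated particles are raised there as questions. Related results concern random radii \cite{GH} and the inviscid limit \cite{HH}.

\subsection{Main result}
Our first theorem places a condition on the limit law only.

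\begin{assumption}\label{A1}
The probability measure $f$ on $\Omega_0\times\R^3$ has a spatial density $\rho\in L^p$ for some $p>3/2$, and $\int e^{\lambda_0|v|^2}\dd f<\infty$ for some $\lambda_0>0$. We set $j=\int v\,f(\cdot,\mathrm dv)$.
\end{assumption}

The solution $u$ of \eqref{SB} is then bounded and continuous. Let $\A\sigma$ be the solution of \eqref{SB} with $j$ replaced by a measure $\sigma$ (see the notations below). The fluctuation of the drag, and the remainder after linearization, are
\[
\sigma^N=(j^N-j)-u\,(\rho^N-\rho),\qquad \mathcal R_N=U_N-u-\A\sigma^N .
\]
For a probability measure $F^N$ on $\ON$, let $H(F^N|f^{\otimes N})=\int\log(\mathrm dF^N/\mathrm df^{\otimes N})\dd F^N$. This entropy is not divided by $N$, and it is infinite if there is no density.

\begin{theorem}\label{main}
Under Assumption~\ref{A1} there are $c,C>0$, depending only on $f$ and $K$, such that for every $N\ge1$
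\begin{equation}\label{expo}
\int_{\ON}\exp\Bigl(cN\|U_N-u\|^2+cN\|\mathcal R_N\|\Bigr)\dd f^{\otimes N}\le C .
\end{equation}
Consequently, if the configuration has any law $F^N$ on $\ON$, then
\begin{equation}\label{entropy}
\E\|U_N-u\|^2+\E\|U_N-u-\A\sigma^N\|\le C\,\frac{1+H(F^N|f^{\otimes N})}{N}.
\end{equation}
\end{theorem}

Thus $U_N\to u$ in mean square as soon as the entropy is $o(N)$. If the entropy is $o(\sqrt N)$, then $\sqrt N(U_N-u)$ and $\sqrt N\A\sigma^N$ have the same limits in law. The law $F^N$ may have unbounded marginals and may force large clusters of nearly touching spheres. For instance, $f^{\otimes N}$ conditioned on any subset of $\ON$ of measure $e^{-h}$ has entropy $h$.

The example treated in \cite[Corollary 1.2]{CH} is the hard-sphere law $\Pi^N[f]$, that is, $f^{\otimes N}$ conditioned on $\ON$. We obtain the following description of it.

\begin{corollary}\label{cor}
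Under Assumption~\ref{A1} and the law $\Pi^N[f]$, the following holds for large $N$.
\begin{enumerate}
\item For all $t>0$, $\PP(\sqrt N\|U_N-u\|>t)\le Ce^{-ct^2}$ and $\PP(N\|\mathcal R_N\|>t)\le Ce^{-ct}$.
\item $\sqrt N(U_N-u)$ converges in law in $L^2(K)$ to the centered Gaussian field $\zeta$ with the covariance of $\A[(V-u(X))\delta_X]$, where $(X,V)$ has law $f$. Moreover $N\E\|U_N-u\|^2\to\E\|\zeta\|^2$.
\item $\|\E U_N-u\|\le C/N$.
\end{enumerate}
\end{corollary}

The Gaussian limit is the one found in \cite{HJ}, obtained here with no regularity of $\rho$ or $j$. The tails in (1), the convergence of the second moment, and (3) appear to be new. The mean square bound $C/N$ also holds with only two moments in velocity when $\rho$ is bounded; see Remark~\ref{twomom}.

The orders in Theorem~\ref{main} cannot be improved.

\begin{proposition}\label{sharp}
Let $f$ satisfy Assumption~\ref{A1} and not be concentrated on $\{v=0\}$. There is $c>0$ such that, for large $N$:
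\begin{enumerate}
\item for every $h\in[1,N]$, some symmetric law with $H(F^N|f^{\otimes N})\le h$ satisfies $\E\|U_N-u\|^2\ge ch/N$;
\item under $\Pi^N[f]$, one has $\E\|\mathcal R_N\|\ge c/N$.
\end{enumerate}
\end{proposition}

The Gaussian moment is also necessary: since $U_1=V_1$ on a unit ball, it follows from \eqref{expo} with $N=1$.

The laws considered in \cite{CH} may have an entropy of order $N$, and then \eqref{entropy} gives no convergence. Our second theorem covers them.

\begin{assumption}\label{A2}
The laws $F^N$ on $\ON$ are symmetric. There are $C_1,C_2\ge1$ such that $\E|V_1|^4\le C_2$ and $(X_1,\dots,X_n)$ has a density bounded by $C_1^n$, for all $n\le N$.
\end{assumption}

\begin{theorem}\label{second}
Let $\rho,j\in L^2(\Omega_0)$, with $\rho$ a probability density. Under Assumption~\ref{A2},
\begin{align}
\E\|U_N-u\|^2&\lesssim \E\|\rho^N-\rho\|_{H^{-2}}^2+\E\|j^N-j\|_{H^{-2}}^2+N^{-1},\label{H-2}\\
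\E\|U_N-u\|&\lesssim\bigl(\E W_1(\rho^N,\rho)\bigr)^{4/5}+\bigl(\E\|j^N-j\|_{(C^{0,1}_b)^*}\bigr)^{4/5}+N^{-1/2}.\label{W1}
\end{align}
\end{theorem}

Estimate \eqref{W1} improves each of the three exponents in \eqref{CHbound}. It uses four moments instead of five, and no weighted two-particle bound. The condition $j\in L^2$ costs nothing: if the right-hand side of \eqref{CHbound} tends to zero along a subsequence, then Assumption~\ref{A2} and H\"older's inequality give $\rho\in L^\infty$ and $j\in L^4$.

We do not claim that the exponent $4/5$ or the threshold $p>3/2$ is optimal. Also, \eqref{expo} is a large deviation upper bound at speed $N$, but we do not identify a rate function.

\subsection{Overview of the proof}
There are two obstacles to an exponential estimate. The energy of $U_N$ blows up like the inverse of the smallest gap. Moreover, the interaction sums arising in the usual approximations can be so large on clusters that their exponential moments are not bounded in $N$. We proceed in four steps.

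\begin{itemize}
\item In Section~\ref{sec:prob} we bound exponential moments of \emph{truncated} interaction sums. Each sum is split into the contributions of earlier and later labels, and each half is handled by a martingale argument. For bounded kernels, estimates of this type are due to Jabin and Wang \cite{JW}, with a martingale proof by Lim, Lu and Nolen \cite{LLN}. Martingales with values in a Hilbert space are treated in the spirit of \cite{Pin}.

\item In Section~\ref{sec:fixed} we prove estimates for \eqref{stokes} that do not depend on the gaps. They rest on the lubrication approximation, whose remainder is bounded for two spheres \cite{HK}. We then compare $U_N$ with a sum of Stokeslets of strengths $V_i-u(X_i)$, as in \cite{GV,HJ}.

\item In Section~\ref{sec:main} we keep only the Stokeslets of the spheres at which a Coulomb potential is bounded. Discarding bad spheres is a familiar device \cite{Hil,GH}. With this particular choice, each discarded sphere has a bounded influence, and only truncated sums appear. The linearization follows by duality, an idea used in \cite{MH,CH}. Here we approximate the dual flow as well, so that the error is a product of two small terms.

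\item Section~\ref{sec:proofs} contains the proofs of the results stated above.
\end{itemize}
The construction in the gaps is carried out in Appendix~\ref{app}.

\subsection*{Notations}
Constants in $\lesssim$ and $O(\cdot)$ are independent of $N$ and of the configuration. Let $D$ be the space of divergence-free fields in $\dot H^1(\R^3)\subset L^6(\R^3)$, with scalar product $\int\nabla v:\nabla\psi$. Let $D_0$ be the subspace of fields vanishing on all the $B_i$. Then $U_N$ is the element of $D$ that equals $V_i$ on $B_i$ and is orthogonal to $D_0$.

The kernel
\[
\G(x)=\frac34\Bigl(\frac{\mathrm{Id}}{|x|}+\frac{x\otimes x}{|x|^3}\Bigr)
\]
is $6\pi$ times the Oseen tensor. For $g\in L^2(K)$, the field $\psi=\G*g$ satisfies
\begin{equation}\label{reg}
\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^6}+\|\nabla^2\psi\|_{L^2}\lesssim\|g\|,\qquad
\int\nabla\psi:\nabla v=6\pi\int g\cdot v\quad(v\in D).
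\end{equation}

Let $\rho\in L^p$ and $g\in L^{p_1}(K)$, with $p,p_1>3/2$. By the Lax--Milgram lemma, \eqref{SB} with flux $g$ has a unique solution $\varphi=\A g\in D$, and $\varphi=\G*(g-\rho\varphi)$. On $K$, the map $\varphi\mapsto\G*(\rho\varphi)$ lowers the inverse of the Lebesgue exponent by any amount less than $2/3-1/p$. Starting from $L^6$, finitely many iterations show that $\A g$ is continuous and
\begin{equation}\label{Abound}
\|\A g\|_{L^\infty}\lesssim\|g\|_{L^{p_1}} .
\end{equation}
We may therefore define uniformly bounded linear maps $\Gamma(y):\R^3\to L^2(K)$ by $\Gamma(y)^*g=(\A g)(y)$. For a measure $\sigma$ we set $\A\sigma=\int\Gamma(y)\sigma(\mathrm dy)$. This extends the previous definition, because $\A$ is symmetric.

For $z=(y,v)$ let $\xi(z)=v-u(y)$ and $b(z)=1+|\xi(z)|$. We write $\xi_i,b_i$ for their values at $Z_i$, and
\[
\beta^2=a\sum_ib_i^2,\qquad \kappa_{il}=\frac a{|X_i-X_l|}\quad(i\neq l),\qquad\kappa_{ii}=0 .
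\]
Finally, since $u=\G*(j-\rho u)$,
\begin{equation}\label{defw}
w:=\G*\sigma^N=a\sum_l\G(\cdot-X_l)\xi_l-u .
\end{equation}
For $g\in L^2(K)$ and $\varphi=\A g$, the identity $\varphi=\G*(g-\rho\varphi)$ gives
\begin{equation}\label{resolvent}
\int g\cdot\A\sigma^N=\int g\cdot w-\int\rho\,\varphi\cdot w .
\end{equation}

\section{Properties of independent configurations}\label{sec:prob}

In this section Assumption~\ref{A1} holds and $Z_1,\dots,Z_N$ are independent with law $f$. Overlaps are allowed. We call a nonnegative random variable $T$, depending on $N$, \emph{exponentially bounded} if $\sup_N\E e^{cT}<\infty$ for some $c>0$. By H\"older's inequality, a sum of finitely many such variables is exponentially bounded.

We may assume $p<\infty$. Fix $p_1\in(3/2,p)$. For small $\lambda$, the spatial marginal $m_0$ of $e^{\lambda|v|^2}f$ belongs to $L^{p_1}$. Indeed, Jensen's inequality gives $\int m_0^{p_1}\le\int\rho^{p_1-1}e^{p_1\lambda|v|^2}\dd f$, which is finite by H\"older's inequality. Hence $j\in L^{p_1}$, and $u$ is bounded by \eqref{Abound}. After decreasing $\lambda$, the spatial marginal $m\ge\rho$ of $e^{\lambda b^2}f$ is also in $L^{p_1}$. By the H\"older and Hardy--Littlewood--Sobolev inequalities,
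\begin{equation}\label{m}
\sup_y\int\frac{m(\mathrm dx)}{|x-y|}<\infty,\qquad\iint\frac{m(\mathrm dx)\,m(\mathrm dy)}{|x-y|^2}<\infty .
\end{equation}

We need three interaction kernels, which we collect in a single one with values in a Hilbert space. For $z=(y,v)$ set
\[
\mathcal K(x,z)=\Bigl(\G(x-y)\xi(z),\ \frac{b(z)}{|x-y|},\ \G(x-y)\Gamma(y)^*\Bigr),\qquad k(x,z)=\mathcal K(x,z)-\int\mathcal K(x,\cdot)\dd f .
\]
The last component is a linear map $L^2(K)\to\R^3$, measured in the Hilbert--Schmidt norm. By \eqref{m}, there is $C_*\ge1$ such that
\begin{equation}\label{kbound}
|k(x,z)|\le C_*\frac{b(z)}{|x-y|}\qquad(x,y\in\Omega_0).
\end{equation}
Define
\[
\mathbf w_i^-(x)=a\sum_{l<i}k(x,Z_l),\qquad \mathbf w_i^+(x)=a\sum_{l>i}k(x,Z_l),\qquad \mathbf e_i=(e_i,e_i',e_i'')=\mathbf w_i^-(X_i)+\mathbf w_i^+(X_i),
\]
and let $w_i^\pm$ be the first component of $\mathbf w_i^\pm$. We also set
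\[
s_i=\sum_l\kappa_{il}^2b_l,\qquad M=1+\sup_x\int\frac{b(z)}{|x-y|}\dd f(z).
\]

We use two truncations: $\tau(y)=y\one_{|y|\le C_*M}$ on $\R^3$, and $\theta(y)=\sqrt{1+|y|^2}-1$ on any Hilbert space. They satisfy
\begin{equation}\label{theta}
\begin{gathered}
|D\theta|^2\le\min(1,2\theta),\qquad 0\le D^2\theta\le\mathrm{Id},\\
\min(|y|,|y|^2)\le3\theta(y),\qquad |\tau(y)|^2+|y-\tau(y)|\lesssim\theta(y).
\end{gathered}
\end{equation}
The quantities that will control the error are
\begin{gather*}
\mathcal E=\beta^2+\sum_ib_i^2\min\bigl(1,|\mathbf e_i|^2+b_i^2s_i\bigr),\qquad
\Psi_i^\pm=\int\theta(\mathbf w_i^\pm)\dd m,\qquad \Psi=\sum_i(\Psi_i^-+\Psi_i^+),\\
\mathcal M^\pm=\sum_i\Bigl(\Gamma(X_i)\tau(w_i^\pm(X_i))-\int\Gamma(x)\tau(w_i^\pm(x))\rho(x)\dd x\Bigr)\in L^2(K).
\end{gather*}
The main result of this section is the following.

\begin{proposition}\label{prob}
The variables $\Psi$, $N\|w\|^2$, $\mathcal E$ and $\|\mathcal M^\pm\|$ are exponentially bounded.
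\end{proposition}

Let $\mathcal F_n$ be generated by $Z_1,\dots,Z_n$, and write $\E_n=\E[\,\cdot\,|\mathcal F_n]$. We begin with two elementary facts.

\begin{lemma}\label{mart}
\begin{enumerate}
\item Let $Y_i$ be $\mathcal F_i$-measurable and $A_i\ge0$ be $\mathcal F_{i-1}$-measurable, with $\E_{i-1}e^{2Y_i}\le1+A_i$. Then $\E e^{\sum Y_i}\le(\E e^{\sum A_i})^{1/2}$.
\item Let $S_1=0$ and let $S_n\ge0$ be $\mathcal F_{n-1}$-measurable. Assume that, for $n\le N$ and $0<t\le t_*$,
\begin{equation}\label{rec}
\E_{n-1}e^{tN(S_{n+1}-S_n)}\le\exp\bigl(C_0/N+C_0t^2S_n\bigr).
\end{equation}
Then $\E e^{t_0NS_n}\le e^{C_0}$ for $n\le N+1$, where $t_0=\min(t_*/2,1/(4C_0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the process $\exp\sum_{i\le n}(2Y_i-A_i)$ is a supermartingale, and we apply the Cauchy--Schwarz inequality. For (2), \eqref{rec} gives $\E e^{tNS_{n+1}}\le e^{C_0/N}\E e^{t'NS_n}$ with $t'=t+C_0t^2/N$. Starting from $t_0$, the first $N$ iterates of $t\mapsto t'$ stay below $2t_0$, because each step adds at most $4C_0t_0^2/N\le t_0/N$.
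\end{proof}

\begin{proof}[Proof of Proposition~\ref{prob}]
Reversing the labels exchanges the signs $\pm$, so we treat the sign $-$ only.

\emph{The variable $\Psi$.} Write $k_n=k(\cdot,Z_n)$, and set
\[
\Delta=N(\Psi^-_{n+1}-\Psi^-_n),\qquad \ell=\int D\theta(\mathbf w_n^-)\cdot k_n\dd m .
\]
Then $\E_{n-1}\ell=0$. By \eqref{m}--\eqref{theta},
\[
|\Delta|,|\ell|\le\|k_n\|_{L^1(m)}\le Cb_n,\qquad|\Delta-\ell|\le\tfrac a2\|k_n\|_{L^2(m)}^2,\qquad\ell^2\le2\Psi_n^-\|k_n\|_{L^2(m)}^2 .
\]
Hence $\Delta^2\lesssim(\Psi_n^-+ab_n)\|k_n\|_{L^2(m)}^2$. Since $b^3e^{Cb}\lesssim e^{\lambda b^2}$, the second bound in \eqref{m} gives
\[
\E\bigl[b_ne^{Cb_n}\|k_n\|_{L^2(m)}^2\bigr]\lesssim1 .
\]
The inequality $e^y\le1+y+y^2e^{|y|}$ now yields \eqref{rec} for $S_n=\Psi_n^-$ and $t\le1$. By Jensen's inequality and Lemma~\ref{mart}(2),
\[
\E e^{t_0\sum_n\Psi_n^-}\le a\sum_n\E e^{t_0N\Psi_n^-}\le e^{C_0}.
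\]

\emph{The variable $N\|w\|^2$.} Take $S_n=\|w_n^-\|^2$, so that $S_{N+1}=\|w\|^2$. Let $\tilde k_n$ be the first component of $k_n$. It is centered, $\|\tilde k_n\|\lesssim b_n$, and
\[
N(S_{n+1}-S_n)=2\langle w_n^-,\tilde k_n\rangle+a\|\tilde k_n\|^2 .
\]
As $b_n$ has a Gaussian moment, we have $\E_{n-1}e^{4t\langle w_n^-,\tilde k_n\rangle}\le e^{Ct^2S_n}$ and, for small $t$, $\E e^{2ta\|\tilde k_n\|^2}\le e^{C/N}$. The Cauchy--Schwarz inequality gives \eqref{rec}.

\emph{The variable $\mathcal E$.} The term $\beta^2$ is handled by Jensen's inequality. Let $s_i^-(x)=\sum_{l<i}a^2b_l|x-X_l|^{-2}$. After splitting $\mathbf e_i$ and $s_i$ into earlier and later labels, it suffices to bound $\E e^{\sum Y_i}$ for small $c$, where
\[
Y_i=c\,b_i^2\min\bigl(1,|\mathbf w_i^-(X_i)|^2+b_i^2s_i^-(X_i)\bigr).
\]
If $4c\le\lambda$, then
\[
e^{2Y_i}-1\le2Y_ie^{2cb_i^2}\lesssim c\,e^{\lambda b_i^2}\bigl(\theta(\mathbf w_i^-(X_i))+\min(1,s_i^-(X_i))\bigr).
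\]
So Lemma~\ref{mart}(1) applies with $A_i=Cc\,(\Psi_i^-+\int\min(1,s_i^-)\dd m)$. Moreover,
\[
\sum_i\int\min(1,s_i^-)\dd m\le\sum_lT(Z_l),\qquad T(z)=N\int\min\Bigl(1,\frac{a^2b(z)}{|x-y|^2}\Bigr)m(\mathrm dx).
\]
From $\min(1,t)\le\sqrt t$ and \eqref{m} we get $T\lesssim b$. We also have $T\le ab\int|x-y|^{-2}m(\mathrm dx)$. Therefore $\E e^{T(Z_1)}\le1+\E[T(Z_1)e^{T(Z_1)}]\le1+Ca$, and $\E e^{\sum_lT(Z_l)}\le e^C$. Together with the bound on $\Psi$, this shows that $\E e^{\sum A_i}$ is bounded for small $c$.

\emph{The variable $\|\mathcal M^-\|$.} The partial sums $\mathcal M_i$ of $\mathcal M^-$ form a martingale. Its increments $d_i$ satisfy $\|d_i\|\lesssim1$ and $\E_{i-1}\|d_i\|^2\lesssim\Psi_i^-$. Put $\Delta_i=\theta(\mathcal M_i)-\theta(\mathcal M_{i-1})$. By \eqref{theta}, $|\Delta_i|\le\|d_i\|$ and $\E_{i-1}\Delta_i\le\frac12\E_{i-1}\|d_i\|^2$. Thus $\E_{i-1}e^{2c\Delta_i}\le1+Cc\Psi_i^-$ for $c\le1$. We conclude by Lemma~\ref{mart}(1), since $\|\mathcal M^-\|\le1+\sum_i\Delta_i$.
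\end{proof}

\section{Properties of the flow for a fixed configuration}\label{sec:fixed}

We now fix a configuration in $\ON$. Concerning $u$, this section uses only that it is a bounded continuous solution of \eqref{SB}.

\subsection{An estimate independent of the gaps}
Let $2B_i=B(X_i,2a)$. These balls have bounded overlap. For a field $v$ on $2B_i$ set
\[
[v]_i^2=\int_{2B_i}\bigl(a^{-2}|v|^2+|\nabla v|^2+a^2|\nabla^2v|^2\bigr),\qquad |v|_i=\sup_{2B_i}\bigl(|v|+a|\nabla v|+a^2|\nabla^2v|\bigr),
\]
so that $[v]_i^2\lesssim a|v|_i^2$.

Let $h_0=10^{-3}$. A pair of distinct indices $\{i,l\}$ is a \emph{contact} if $|X_i-X_l|\le(2+2h_0)a$. A family $\mathbf v=(v_i)$ of divergence-free fields $v_i\in H^2(2B_i)$ is \emph{admissible} if $v_i-v_l$ is constant on $2B_i\cap2B_l$ for every contact. It is \emph{regular} if all these constants vanish. We write $[\mathbf v]^2=\sum_i[v_i]_i^2$.

\begin{proposition}\label{gap}
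Let $W\in D$ be orthogonal to $D_0$ and equal to $v_i$ on each $B_i$, with $\mathbf v$ admissible. Let $\Phi\in D$ be equal to $v_i'$ on each $B_i$, with $\mathbf v'$ regular. Then
\[
\|W\|\lesssim[\mathbf v],\qquad\Bigl|\int\nabla W:\nabla\Phi\Bigr|\lesssim[\mathbf v]\,[\mathbf v'] .
\]
In particular, every configuration satisfies
\begin{equation}\label{apriori}
\|U_N\|^2\lesssim\frac1N\sum_i|V_i|^2 .
\end{equation}
\end{proposition}

No such bound holds for $\|\nabla W\|_{L^2}$. The proposition follows from the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lift}
For admissible $\mathbf v$ there are compactly supported fields $L^r\in D\cap H^2(\R^3)$ and $L^s\in D$ such that $L^r+L^s=v_i$ on each $B_i$ and
\begin{gather*}
\|\nabla L^r\|_{L^2}+a\|\nabla^2L^r\|_{L^2}+a^{-1}\|L^s\|_{L^2}\lesssim[\mathbf v],\\
\Bigl|\int\nabla L^s:\nabla\psi\Bigr|\lesssim[\mathbf v]\,\|\nabla\psi\|_{L^2}\qquad\text{for all }\psi\in D_0 .
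\end{gather*}
If $\mathbf v$ is regular, then $L^s=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{gap}]
The field $W^0=W-L^r-L^s$ belongs to $D_0$. Hence $\|\nabla W^0\|_{L^2}^2=-\int\nabla(L^r+L^s):\nabla W^0$, and $\|\nabla W^0\|_{L^2}\lesssim[\mathbf v]$. Sobolev's inequality for $W^0+L^r$ and the $L^2$ bound on $L^s$ give the first estimate. Let $L'\in H^2$ be the lifting of $\mathbf v'$. Since $\Phi-L'\in D_0$,
\[
\int\nabla W:\nabla\Phi=\int\nabla W:\nabla L'=\int\nabla(W^0+L^r):\nabla L'-\int L^s\cdot\Delta L',
\]
which gives the second. For \eqref{apriori}, take $v_i=V_i$.
\end{proof}

\subsection{Superposition of Stokeslets}
The average of $\G(x-y)$ over $|y|=a$ is
\begin{equation}\label{Ga}
\G_a(x)=\frac{\mathrm{Id}}a\quad(|x|\le a),\qquad \G_a(x)=\G(x)+\frac{a^2}4\Bigl(\frac{\mathrm{Id}}{|x|^3}-3\frac{x\otimes x}{|x|^5}\Bigr)\quad(|x|\ge a).
\end{equation}
This is Stokes' solution for a translating sphere. Call an index $i$ \emph{isolated} if $\kappa_{il}\le1/4$ for all $l$, and let $I$ be any set of isolated indices. For vectors $q=(q_l)$ put
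\[
S[q]=a\sum_{l\in I}\G_a(\cdot-X_l)q_l,\qquad S_i[q]=a\sum_{l\in I\setminus\{i\}}\G_a(\cdot-X_l)q_l .
\]
Then $S[q]=\one_{i\in I}\,q_i+S_i[q]$ on $B_i$, and
\begin{equation}\label{force}
\int\nabla S[q]:\nabla\psi=6\pi a\sum_{l\in I}q_l\cdot\fint_{\partial B_l}\psi\qquad(\psi\in D).
\end{equation}
For $x\in2B_i$ and $l\in I\setminus\{i\}$ we have $|x-X_l|\ge|X_i-X_l|/2\ge2a$. So \eqref{Ga} gives, for every $i$,
\begin{equation}\label{taylor}
\Bigl|S_i[q]-a\sum_{l\in I\setminus\{i\}}\G(X_i-X_l)q_l\Bigr|_i\lesssim\sum_{l\in I}\kappa_{il}^2|q_l| .
\end{equation}

We apply this with $q=\xi$. By \eqref{force}, the field $W=U_N-S[\xi]$ is orthogonal to $D_0$. On $B_i$ it equals
\[
v_i=V_i-\one_{i\in I}\,\xi_i-S_i[\xi].
\]
The family $\mathbf v$ is admissible, because both indices of a contact lie outside $I$. With
\[
\epsilon_i=a\sum_{l\in I\setminus\{i\}}\G(X_i-X_l)\xi_l-u(X_i),\qquad s_i^I=\sum_{l\in I}\kappa_{il}^2b_l,
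\]
estimate \eqref{taylor} reads
\begin{equation}\label{vi}
|v_i+\epsilon_i-\one_{i\notin I}\,\xi_i|_i\lesssim s_i^I .
\end{equation}

\begin{lemma}\label{first}
For any set $I$ of isolated indices,
\begin{gather}
\|U_N-u-w-W\|\lesssim a\beta+a\sum_{l\notin I}b_l,\label{point}\\
\|U_N-u\|^2\lesssim\|w\|^2+a\sum_i\bigl(|\epsilon_i|^2+(s_i^I)^2\bigr)+a\sum_{i\notin I}b_i^2+a^2\beta^2 .\label{basic}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|g\|=1$ and $\psi=\G*g$. By \eqref{defw},
\[
\int g\cdot(S[\xi]-u-w)=a\sum_{l\in I}\xi_l\cdot\Bigl(\fint_{\partial B_l}\psi-\psi(X_l)\Bigr)-a\sum_{l\notin I}\xi_l\cdot\psi(X_l).
\]
The bracket vanishes for affine $\psi$. By the embedding $H^2\subset C^0$ and scaling, it is therefore $O(a^{1/2}\|\nabla^2\psi\|_{L^2(B_l)})$. Now \eqref{point} follows from \eqref{reg} and the Cauchy--Schwarz inequality. Combining it with $\|W\|\lesssim[\mathbf v]$ and \eqref{vi} gives \eqref{basic}.
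\end{proof}

\section{Main estimate for arbitrary configurations}\label{sec:main}

In this section Assumption~\ref{A1} holds. We show that the quantities of Section~\ref{sec:prob} control the error deterministically.

\begin{proposition}\label{det}
Every configuration in $\ON$ satisfies
\[
N\|U_N-u\|^2\lesssim N\|w\|^2+\mathcal E,\qquad N\|\mathcal R_N\|\lesssim\mathcal E+\Psi+\|\mathcal M^-\|+\|\mathcal M^+\| .
\]
\end{proposition}

The proof occupies the next three subsections. We use repeatedly that $1\le\beta\le\beta^2\le\mathcal E$.

\subsection{Selecting the spheres}
Let $P_i=\sum_l\kappa_{il}b_l$, and choose
\[
I=\{i:\ P_i\le M\ \text{ and }\ b_i^2s_i\le1/16\}.
\]
If $i\in I$, then $b_i\kappa_{il}\le1/4$ for all $l$, so $i$ is isolated. For $i\in I$ set
\[
r_i=a+s_i+\sum_{l\notin I}\kappa_{il}b_l .
\]

\begin{lemma}\label{select}
For every $i$ one has $\sum_{l\in I}\kappa_{il}b_l\le2M+1$. For $i\in I$ one has $|\mathbf w_i^\pm(X_i)|\le C_*M$ and $r_i\lesssim1$. Moreover,
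\begin{equation}\label{sums}
\sum_{i\notin I}b_i^2+\sum_{i\in I}\bigl(|\mathbf e_i|^2+r_i\bigr)\lesssim\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is a discrete form of the weak maximum principle for potentials. It is clear if $i\in I$ or if $I$ is empty. Otherwise let $X_n$, $n\in I$, be a selected center nearest to $X_i$. For $l\in I\setminus\{n\}$ we have $|X_n-X_l|\le2|X_i-X_l|$, that is, $\kappa_{il}\le2\kappa_{nl}$. Since $\kappa_{in}b_n\le1/4$, the sum is at most $2P_n+1/4$.

The bounds for $i\in I$ follow from \eqref{kbound} and the definition of $I$. They show that $|\mathbf e_i|^2+s_i\lesssim\min(1,|\mathbf e_i|^2+b_i^2s_i)$ for $i\in I$. Next, $e_i'\ge P_i-(M-1)$ for all $i$. So $i\notin I$ implies $|\mathbf e_i|^2+b_i^2s_i>1/16$, whence $\sum_{i\notin I}b_i^2\le16\mathcal E$. Finally, by the first claim,
\[
\sum_{i\in I}\sum_{l\notin I}\kappa_{il}b_l\le(2M+1)\sum_{l\notin I}b_l\lesssim\mathcal E .\qedhere
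\]
\end{proof}

\subsection{Estimating $U_N-u$}
By definition,
\[
e_i=a\sum_{l\ne i}\G(X_i-X_l)\xi_l-(1-a)u(X_i).
\]
Thus \eqref{vi} and Lemma~\ref{select} give
\begin{equation}\label{vgood}
|v_i+e_i|_i\lesssim r_i\quad(i\in I),\qquad|v_i|_i\lesssim b_i\quad(i\notin I).
\end{equation}
Since $r_i^2\lesssim r_i$, we deduce from \eqref{sums} that
\begin{equation}\label{venergy}
N[\mathbf v]^2\lesssim\mathcal E .
\end{equation}
Hence $N\|W\|^2\lesssim\mathcal E$. The first estimate of Proposition~\ref{det} follows from \eqref{point}, because $N(a\sum_{l\notin I}b_l)^2\le\sum_{l\notin I}b_l^2$.

\subsection{Estimating $\mathcal R_N$}
Fix $g\in L^2(K)$ with $\|g\|=1$. Set
\[
\varphi=\A g,\qquad\psi=\G*g,\qquad q_l=\varphi(X_l),\qquad\Phi=\psi-S[q].
\]
By \eqref{Abound}, $|q_l|\lesssim1\le b_l$. On $B_i$, the field $\Phi$ equals $v_i'=\psi-\one_{i\in I}\,q_i-S_i[q]$, and the family $\mathbf v'$ is regular. We have
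\[
\psi(X_i)-q_i=\G*(\rho\varphi)(X_i),\qquad e_i''g=a\sum_{l\ne i}\G(X_i-X_l)q_l-(1-a)\,\G*(\rho\varphi)(X_i).
\]
Write $\psi_i=\psi-\psi(X_i)$. Then \eqref{taylor} and Lemma~\ref{select} give
\[
|v_i'-\psi_i+e_i''g|_i\lesssim r_i\quad(i\in I),\qquad|v_i'-\psi_i|_i\lesssim1\quad(i\notin I).
\]
By the Sobolev and Poincar\'e inequalities on $2B_i$, the bounded overlap, and \eqref{reg},
\[
\sum_i[\psi_i]_i^2\lesssim\sum_i\int_{2B_i}\bigl(|\nabla\psi|^2+a^2|\nabla^2\psi|^2\bigr)\lesssim(Na^3)^{2/3}+a^2\lesssim a .
\]
Since $|e_i''g|\le|\mathbf e_i|$, we obtain $N[\mathbf v']^2\lesssim\mathcal E$, uniformly in $g$.

By \eqref{reg} and \eqref{force},
\[
6\pi\int g\cdot W=\int\nabla\Phi:\nabla W+6\pi a\sum_{i\in I}\varphi(X_i)\cdot\fint_{\partial B_i}v_i .
\]
The first term on the right is $O(a\mathcal E)$, by Proposition~\ref{gap} and \eqref{venergy}. Using \eqref{vgood} and \eqref{sums} in the second, we find
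\begin{equation}\label{gW}
N\int g\cdot W=-\sum_{i\in I}\varphi(X_i)\cdot e_i+O(\mathcal E).
\end{equation}

For $i\in I$ the truncation $\tau$ is inactive, by Lemma~\ref{select}: $e_i=\sum_\pm\tau(w_i^\pm(X_i))$. As $\tau$ is bounded, adding the indices $i\notin I$ to the truncated sum costs $O(\mathcal E)$. With the definition of $\mathcal M^\pm$ and \eqref{theta}, this gives
\begin{align*}
\sum_{i\in I}\varphi(X_i)\cdot e_i&=\int g\cdot(\mathcal M^-+\mathcal M^+)+\sum_\pm\sum_i\int\rho\,\varphi\cdot\tau(w_i^\pm)+O(\mathcal E)\\
&=\int g\cdot(\mathcal M^-+\mathcal M^+)+\sum_i\int\rho\,\varphi\cdot(w_i^-+w_i^+)+O(\mathcal E+\Psi).
\end{align*}
Now $\sum_i(w_i^-+w_i^+)=(N-1)w$, and $\int\rho|w|\lesssim\beta$ by \eqref{m}. So \eqref{gW} becomes
\[
N\Bigl|\int g\cdot W+\int\rho\,\varphi\cdot w\Bigr|\lesssim\mathcal E+\Psi+\|\mathcal M^-\|+\|\mathcal M^+\| .
\]
On the other hand, \eqref{resolvent}, \eqref{point} and \eqref{sums} give
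\[
\int g\cdot\mathcal R_N=\int g\cdot W+\int\rho\,\varphi\cdot w+O(a\mathcal E).
\]
Taking the supremum over $g$ completes the proof of Proposition~\ref{det}.\qed

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{main}}
Estimate \eqref{expo} follows from Propositions~\ref{det} and~\ref{prob}. For a measurable $T\ge0$ on $\ON$, Jensen's inequality gives
\[
\int T\dd F^N\le H(F^N|f^{\otimes N})+\log\int_{\ON}e^T\dd f^{\otimes N}.
\]
Taking for $T$ the exponent in \eqref{expo} yields \eqref{entropy}.\qed

\subsection{Proof of Corollary~\ref{cor}}
We first check that the conditioning has little effect.

\begin{lemma}\label{cond}
Uniformly over probability measures $f'\le2f$, one has $f'^{\otimes N}(\ON)\to1$. If $\omega$ takes values in a Hilbert space and $|\omega|\lesssim b$, then, for large $N$,
\[
\Bigl|\int\omega(Z_1)\dd\Pi^N[f']-\int\omega\dd f'\Bigr|\lesssim a .
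\]
\end{lemma}

\begin{proof}
The $f'^{\otimes N}$-probability of an overlap is at most
\[
2N^2\iint_{|x-y|\le2a}\rho(x)\rho(y)\le8\iint_{|x-y|\le2a}\frac{\rho(x)\rho(y)}{|x-y|^2},
\]
which tends to zero by \eqref{m}. For the second claim we may assume $\int\omega\dd f'=0$. The event that the spheres $2,\dots,N$ do not meet one another is independent of $Z_1$. It differs from $\ON$ only if the first sphere meets another one. Therefore
\[
\Bigl|\int_{\ON}\omega(Z_1)\dd f'^{\otimes N}\Bigr|\lesssim N\iint_{|x-y|\le2a}m(\mathrm dx)\,m(\mathrm dy)\lesssim Na^2 .\qedhere
\]
\end{proof}

In particular $\Pi^N[f]\le2f^{\otimes N}$ for large $N$, so (1) follows from \eqref{expo}. Next,
\[
\A\sigma^N=a\sum_i\Xi(Z_i),\qquad\Xi(z)=\Gamma(y)\xi(z)-\int\Gamma\xi\dd f,\qquad\|\Xi\|\lesssim b .
\]
Under $f^{\otimes N}$, the central limit theorem for square-integrable variables in a separable Hilbert space gives $\sqrt N\A\sigma^N\to\zeta$ in law. The same holds under $\Pi^N[f]$, whose total variation distance to $f^{\otimes N}$ tends to zero. By (1), $\sqrt N\mathcal R_N\to0$ in probability and $N\|U_N-u\|^2$ is uniformly integrable. This proves (2). Finally, $\E U_N-u=\E\,\Xi(Z_1)+\E\mathcal R_N$, so (3) follows from Lemma~\ref{cond} and (1).\qed

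\subsection{Proof of Proposition~\ref{sharp}}
The function $\xi$ does not vanish $f$-almost everywhere. Otherwise $u=\G*(j-\rho u)=0$, and then $v=0$ almost everywhere.

The same is true of $\Xi$. Otherwise, for $f\otimes f$-almost every $(z,z')$, we would have $y\neq y'$ and $\xi(z)\cdot\varphi(y)=\xi(z')\cdot\varphi(y')$ for all $\varphi\in\A L^2(K)$. Every divergence-free $\psi\in C_c^\infty(K)$ satisfies
\begin{equation}\label{inverse}
\psi=\A\bigl(-\tfrac1{6\pi}\Delta\psi+\rho\psi\bigr),
\end{equation}
so by \eqref{Abound} it is a uniform limit of such fields $\varphi$. This would force $\xi=0$ almost everywhere.

(1) It follows that $\E\|\zeta\|^2>0$. The entropy of $\Pi^N[f]$ is at most $1$ for large $N$. So this law settles any bounded range of $h$, by Corollary~\ref{cor}(2).

For larger $h$, choose a real function $\omega$ with $|\omega|\le1$, $\int\omega\dd f=0$ and $\Xi_0=\int\omega\,\Xi\dd f\ne0$. Let $\varepsilon=\delta\sqrt{h/N}$ with $\delta\le1/2$, and take $F^N=\Pi^N[(1+\varepsilon\omega)f]$. By Lemma~\ref{cond} and $\log(1+t)\le t$,
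\[
H(F^N|f^{\otimes N})\le1+N\varepsilon\,\E\omega(Z_1)\le C+N\varepsilon^2 .
\]
This is at most $h$ when $h\ge2C$. By Lemma~\ref{cond} again and \eqref{entropy},
\[
\|\E U_N-u\|\ge\|\E\,\Xi(Z_1)\|-\E\|\mathcal R_N\|\ge\varepsilon\|\Xi_0\|-C'(\varepsilon^2+a).
\]
The right-hand side is at least $\varepsilon\|\Xi_0\|/2$ if $\delta$ is fixed small enough and $N$ is large.

(2) Choose a divergence-free $\psi\in C_c^\infty(\bigcup_iB_i)$ with $\psi(X_i)\cdot\xi_i=|\xi_i|$ and $|\psi|+a^2|\nabla^2\psi|\lesssim1$. Let $g=-\Delta\psi/(6\pi)$. Then $\|g\|\lesssim N$ and $\G*g=\psi$, so that
\[
\int g\cdot U_N=0,\qquad\int g\cdot(u+w)=a\sum_i|\xi_i| .
\]
By \eqref{inverse}, $\A g=\psi-\A(\rho\psi)$ is bounded uniformly in $N$. Hence \eqref{resolvent} gives
\[
a\sum_i|\xi_i|\lesssim N\|\mathcal R_N\|+\int\rho|w| .
\]
Under $\Pi^N[f]$, the mean of the left-hand side tends to $\int|\xi|\dd f>0$. By independence and \eqref{m}, $\E\int\rho|w|^2\lesssim a$ under $f^{\otimes N}$, hence also under $\Pi^N[f]$. The claim follows.\qed

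\subsection{Proof of Theorem~\ref{second}}
Here $u$ is bounded by \eqref{Abound}, $\nabla^2u\in L^2$ by \eqref{reg}, and $\E\beta^4\le\E b_1^4\lesssim1$. Let $r=N^{-1/4}$. By \eqref{apriori} we may assume that $N$ is large, and in particular that $4a\le r$.

\emph{Step 1: the density at scale $r$.} Cover $\Omega_0$ by $O(r^{-3})$ cubes of a grid of side $r$, and let $n=\lceil e^2C_1Nr^3\rceil$. A given cube contains at least $n$ centers with probability at most $\binom Nn(C_1r^3)^n\le e^{-n}$. Let $\mathcal G$ be the event that no cube does. Then $\PP(\mathcal G^c)\lesssim N^{-2}$, and \eqref{apriori} gives
\[
\E\bigl[\one_{\mathcal G^c}\|U_N-u\|^2\bigr]\lesssim a .
\]
On $\mathcal G$, every ball of radius $t\ge r$ contains $O(Nt^3)$ centers.

\emph{Step 2: long-range interactions.} We apply \eqref{basic} with $I$ the set of all isolated indices. Let $\eta$ be a bounded radial function supported in $B(0,1)$, with $\int\eta=1$ and $\int|x|^2\eta=0$. Put $\eta_r=r^{-3}\eta(\cdot/r)$. Formula \eqref{Ga}, applied on each sphere of radius less than $r$, shows that $\G*\eta_r=\G$ outside $B(0,r)$. Also $|\G*\eta_r|\lesssim1/r$. Set
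\[
w^I=a\sum_{l\in I}\G(\cdot-X_l)\xi_l-u,\qquad k_{il}=\kappa_{il}\one_{|X_i-X_l|<r}+\kappa_{il}^2 .
\]
Then
\[
|\epsilon_i|+s_i^I\lesssim|w^I*\eta_r|(X_i)+|u-u*\eta_r|(X_i)+\frac arb_i+\sum_lk_{il}b_l .
\]
On $\mathcal G$,
\[
a\sum_i|w^I*\eta_r|^2(X_i)\lesssim ar^{-3}\sum_i\int_{B(X_i,r)}|w^I|^2\lesssim\|w^I\|^2\lesssim\|w\|^2+a\sum_{l\notin I}b_l^2 .
\]
Since $X_i$ has a bounded density, $\E|u-u*\eta_r|^2(X_i)\lesssim r^4\|\nabla^2u\|_{L^2}^2\lesssim a$. Moreover $(a/r)^2\le a$.

\emph{Step 3: short-range interactions.} Let $T_i=\sum_lk_{il}$. By the Cauchy--Schwarz inequality and the symmetry of $k_{il}$,
\begin{gather*}
\sum_i\Bigl(\sum_lk_{il}b_l\Bigr)^2\le\sum_lb_l^2\sum_ik_{il}T_i,\\
\sum_l\Bigl(\sum_ik_{il}T_i\Bigr)^2\le\sum_{i,l}k_{il}T_lT_i^2\le\sum_{i,l}k_{il}(T_l^3+T_i^3)=2\sum_iT_i^4 .
\end{gather*}
In addition $\one_{i\notin I}\le(4T_i)^2$. Consequently
\[
\E\Bigl[a\sum_i\Bigl(\sum_lk_{il}b_l\Bigr)^2+a\sum_{i\notin I}b_i^2\Bigr]\lesssim(\E b_1^4)^{1/2}(\E T_1^4)^{1/2}.
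\]
Expand $T_1^4$ and use the bounds on the marginals of order at most five. This bounds $\E T_1^4$ by a finite sum of products $\mu_{n_1}\cdots\mu_{n_s}$ with $n_1+\dots+n_s=4$, where
\[
\mu_n=N\int_{2a<|x|<\operatorname{diam}K}\Bigl(\frac a{|x|}\one_{|x|<r}+\frac{a^2}{|x|^2}\Bigr)^n\dd x .
\]
We have $\mu_1\lesssim r^2$, $\mu_2\lesssim ar$, $\mu_4\lesssim a^2$ and $\mu_3\le(\mu_2\mu_4)^{1/2}$. So $\mu_n\lesssim a^{n/2}$ and $\E T_1^4\lesssim a^2$.

Altogether, $\|U_N-u\|\lesssim\one_{\mathcal G}\|w\|+Y$ with $\E Y^2\lesssim a$. By \eqref{reg} and duality, $\|w\|\lesssim\|\sigma^N\|_{H^{-2}}$. Since $u\in H^2(K)$ and $H^2$ is an algebra,
\[
\|w\|\lesssim\|\rho^N-\rho\|_{H^{-2}}+\|j^N-j\|_{H^{-2}} .
\]
This proves \eqref{H-2}.

\emph{Step 4: change of metric.} Let $\nu$ be $\rho^N-\rho$ or $j^N-j$, and write $\|\nu\|_*$ for its norm in $(C_b^{0,1})^*$. We have $\|\nu\|_{H^{-2}}=\|J*\nu\|_{L^2}$ with $J(x)=e^{-|x|}/(4\pi|x|)$. For $r\le t\le1$, let $J_t$ be $J$ truncated at its value on $|x|=t$. Then $\|J_t\|_{H^1}\lesssim t^{-1/2}$, so by duality
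\[
\|J_t*\nu\|_{L^2}\lesssim t^{-1/2}\|\nu\|_* .
\]
The kernel $J-J_t$ is supported in $B(0,t)$, with $L^1$ norm $O(t^2)$ and $L^2$ norm $O(t^{1/2})$. Hence, on $\mathcal G$,
\[
\|(J-J_t)*\nu\|_{L^2}^2\lesssim t^4+a^2t\sum_{i,l}b_ib_l\one_{|X_i-X_l|<2t}\lesssim t^4\beta^2 .
\]
Thus $\E[\one_{\mathcal G}\|\nu\|_{H^{-2}}]\lesssim t^{-1/2}\E\|\nu\|_*+t^2$. Since $\E\|\nu\|_*\lesssim1$, we may optimize over $t\in[r,1]$ to get the bound $(\E\|\nu\|_*)^{4/5}+r^2$. As $\|\rho^N-\rho\|_*\le W_1(\rho^N,\rho)$, this proves \eqref{W1}.\qed

\begin{remark}\label{twomom}
Suppose only that $\rho\in L^\infty$ and $\int|v|^2\dd f<\infty$, so that $j\in L^2$. Then $\E\|U_N-u\|^2\lesssim1/N$ under $\Pi^N[f]$. In the absence of an external force, this answers the question of \cite{HJ} on the mean square error, under weaker hypotheses on $f$.

To see this, compute under $f^{\otimes N}$, and let $\mathcal G'$ be the event that all indices are isolated. Then $\PP(\mathcal G'^c\,|\,Z_1)\lesssim N^2a^3=a$. By \eqref{apriori} and symmetry, $\ON\setminus\mathcal G'$ contributes $O(a)$. On $\mathcal G'$ use \eqref{basic} with $I=\{1,\dots,N\}$. Independence gives $\E\|w\|^2+\E|\epsilon_1|^2\lesssim a$, and
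\[
\E[\one_{\mathcal G'}s_1^2]\le\sum_{l,n}\E[\one_{\mathcal G'}\kappa_{1l}^2\kappa_{1n}^2b_l^2]\lesssim Na^2+N^2a^4\lesssim a .
\]
\end{remark}

\appendix
\section{Construction of the lifting}\label{app}

We prove Lemma~\ref{lift}. By scaling we may take $a=1$. We use the following fact \cite{CM}: on a ball, a divergence-free $H^2$ field is the curl of an $H^3$ field, and a curl-free $H^3$ field is the gradient of an $H^4$ function, with control of the norms.

\subsection*{Geometry}
Let $x_\gamma$ be the midpoint of the centers of a contact $\gamma=\{i,l\}$. For any third index $n$, the parallelogram law gives
\[
|X_n-x_\gamma|^2\ge4-(1+h_0)^2>1.7^2 .
\]
Consequently the balls $Q_\gamma=B(x_\gamma,0.3)$ are disjoint. Each $Q_\gamma$ meets only the two spheres of $\gamma$ and lies in $2B_i\cap2B_l$. In particular, each index belongs to a bounded number of contacts.

If $x\in B(X_i,1+h_0)\cap B_l$ with $l\ne i$, then $\gamma=\{i,l\}$ is a contact. The parallelogram law then gives $|x-x_\gamma|^2\le(1+h_0)^2-1<0.1^2$. Hence
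\begin{equation}\label{lens}
B(X_i,1+h_0)\cap\bigcup_{l\ne i}B_l\subset\bigcup_{\gamma\ni i}B(x_\gamma,0.1).
\end{equation}
Fix cutoffs $\chi_\gamma\in C_c^\infty(Q_\gamma)$ equal to $1$ on $B(x_\gamma,0.2)$, and $\chi_i\in C_c^\infty(B(X_i,1+h_0))$ equal to $1$ on $B_i$. We take them to be translates of two fixed functions.

\subsection*{The field in one gap}
Fix $\gamma=\{i,l\}$ and let $c=(v_i-v_l)/2$. This is a constant vector, and $|c|\lesssim[v_i]_i+[v_l]_l$. Use coordinates $x=(x',z)$ centered at $x_\gamma$, with vertical unit vector $\mathsf e$, in which $X_i=(1+h)\mathsf e=-X_l$ and $0<h\le h_0$. Write $c=c'+c_3\mathsf e$ with $c'$ horizontal. The gap is
\[
\mathcal C=\{|x'|<0.3,\ |z|<d(x')\},\qquad d(x')=h+1-\sqrt{1-|x'|^2}.
\]
In $Q_\gamma$, the regions $z>d$ and $z<-d$ are the parts of $B_i$ and $B_l$ respectively.

Define two $C^1$ profiles by
\[
\mathsf P(t)=\tfrac12(3t-t^3),\quad \mathsf Q(t)=\tfrac12(1+t^2)\quad(|t|\le1),\qquad \mathsf P(t)=\operatorname{sgn}t,\quad \mathsf Q(t)=|t|\quad(|t|\ge1),
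\]
and set
\[
A=-\frac{c_3}2\,\mathsf P(z/d)\,x'+d\,\mathsf Q(z/d)\,c',\qquad\Lambda_\gamma=A\times\mathsf e .
\]
Then $\Lambda_\gamma\in W^{2,\infty}(Q_\gamma)$. In $Q_\gamma\cap B_i$ and $Q_\gamma\cap B_l$ it coincides respectively with the linear fields
\[
\Lambda_\gamma^i=\frac{c_3}2\,\mathsf e\times x+z\,c'\times\mathsf e,\qquad\Lambda_\gamma^l=-\Lambda_\gamma^i,
\]
whose curls are $c$ and $-c$.

In $\mathcal C$ we have $|x'|\lesssim d^{1/2}$ and $|\nabla'^{\,n}d|\lesssim d^{1-n/2}$, where $\nabla'$ is the gradient in $x'$. It follows that
\begin{equation}\label{Ader}
|\partial_z^s\nabla'^{\,n}A|\lesssim|c|\,d^{\frac12-s-\frac n2}\qquad(s+n\le3).
\end{equation}
The field $\omega=\curl\Lambda_\gamma$ equals $(\partial_zA,-\dv'A)$. The most singular term of $\Delta\omega$ is $\partial_z^3A=\frac32c_3d^{-3}x'$. It is radial and independent of $z$, so it equals $\nabla'\varpi_0$ for a radial function $\varpi_0(x')$ vanishing at $|x'|=0.3$. With the pressure $\varpi=\varpi_0+\partial_z\omega_3$ we get
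\[
\Delta\omega-\nabla\varpi=\bigl(\partial_z\Delta'A+\partial_z\nabla'\dv'A,\ -\Delta'\dv'A\bigr)\qquad\text{in }\mathcal C .
\]
By \eqref{Ader}, this is $O(|c|d^{-3/2})$.

Let $\omega_\gamma=\curl(\chi_\gamma\Lambda_\gamma)$. On the part of $\mathcal C$ where $|x|\ge0.2$, the function $d$ is bounded below independently of $h$. So the terms created by the cutoff are $O(|c|)$, and
\[
|\omega_\gamma|\lesssim|c|d^{-1/2},\qquad|\Delta\omega_\gamma-\nabla(\chi_\gamma\varpi)|\lesssim|c|d^{-3/2}\qquad\text{in }\mathcal C .
\]
Outside $\mathcal C$ we have $|\omega_\gamma|\lesssim|c|$. Since $\int_{\mathcal C}d^{-1}\lesssim1$, we obtain $\|\omega_\gamma\|_{L^2}\lesssim|c|$.

Let $\psi\in D_0$. It is divergence-free and vanishes on $z=\pm d$, while $\chi_\gamma$ vanishes near the lateral boundary of $\mathcal C$. Integration by parts and Poincar\'e's inequality in $z$ give
\begin{equation}\label{weak}
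\begin{aligned}
\Bigl|\int\nabla\omega_\gamma:\nabla\psi\Bigr|&=\Bigl|\int_{\mathcal C}\bigl(\Delta\omega_\gamma-\nabla(\chi_\gamma\varpi)\bigr)\cdot\psi\Bigr|\\
&\lesssim|c|\Bigl(\int_{\mathcal C}d^{-1}\Bigr)^{1/2}\|\psi/d\|_{L^2(\mathcal C)}\lesssim|c|\,\|\nabla\psi\|_{L^2(\mathcal C)} .
\end{aligned}
\end{equation}

Set $L^s=\sum_\gamma\omega_\gamma$. The gaps have bounded overlap and $\sum_\gamma|c|^2\lesssim[\mathbf v]^2$. So both estimates on $L^s$ follow by summation. If $\mathbf v$ is regular, then $c=0$ for every contact and $L^s=0$.

\subsection*{The regular part}
For $\gamma=\{i,l\}$, let $\Theta_\gamma\in H^3(Q_\gamma)$ satisfy $\curl\Theta_\gamma=(v_i+v_l)/2$. On $2B_i$ define
\[
\hat v_i=v_i-\sum_{\gamma\ni i}\curl\bigl(\chi_\gamma(\Theta_\gamma+\Lambda_\gamma^i)\bigr).
\]
This field is divergence-free and vanishes on $B(x_\gamma,0.2)$ for each $\gamma\ni i$. Moreover $\sum_i\|\hat v_i\|_{H^2(2B_i)}^2\lesssim[\mathbf v]^2$.

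Write $\hat v_i=\curl\Theta_i$ with $\Theta_i\in H^3(2B_i)$. On each ball $B(x_\gamma,0.2)$ with $\gamma\ni i$, the field $\Theta_i$ is the gradient of an $H^4$ function. Cut this function off inside that ball, keeping it unchanged on $B(x_\gamma,0.1)$, and subtract the gradient of the result from $\Theta_i$. The curl is unchanged, the $H^3$ bound is preserved, and now $\Theta_i=0$ on $B(x_\gamma,0.1)$. By \eqref{lens}, $\chi_i\Theta_i$ vanishes on $B_l$ for every $l\ne i$. Set
\[
L^r=\sum_\gamma\curl(\chi_\gamma\Theta_\gamma)+\sum_i\curl(\chi_i\Theta_i).
\]
The supports have bounded overlap, so $\|L^r\|_{H^2}\lesssim[\mathbf v]$. On $B_i$,
\[
L^r+L^s=\sum_{\gamma\ni i}\curl\bigl(\chi_\gamma(\Theta_\gamma+\Lambda_\gamma^i)\bigr)+\hat v_i=v_i .
\]
This proves Lemma~\ref{lift}.\qed

\end{document}
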